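# Fluctuations of the occupation statistics of critical branching random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of occupied sites in generation $n$ of a critical branching random walk on $\mathbb Z^d$ conditioned to survive. Its fluctuations around a multiple of the population size were known for $d\ge7$. We determine them for every $d\ge2$, using the expansion in spines that comes from the penalization of Galton-Watson processes. The limit is a Laplace law, at scale $\sqrt n$ for $d\ge4$ and at scale $\sqrt{n\log n}$ for $d=3$. For $d=2$ the scale is $n/(\log n)^2$ and the limit is a renormalized self-intersection functional of super-Brownian motion. For $d\ge3$ we also treat the sites of any given multiplicity, and we show that the exponent $2+2/d$ in our moment assumption cannot be lowered.

## 1. Introduction

Let $(\eta_n)_{n\ge0}$ be a critical branching random walk (BRW) on $\mathbb Z^d$, $d\ge2$, started from one particle at the origin. The number $\xi$ of children of a particle has mean 1 and variance $\sigma^2\in(0,\infty)$. Each child makes an independent step whose law is symmetric, finitely supported, irreducible and aperiodic, with covariance matrix $\Sigma$. Here $\eta_n(x)$ is the number of particles at $x$ in generation $n$. We denote by $Z_n$ the size of this generation, by $R_n$ the number of sites it occupies, and by $R_n(j)$ the number of sites holding exactly $j$ particles.

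Under $\mathbb P_n^*=\mathbb P(\,\cdot\mid Z_n>0)$, the ratio $Z_n/n$ converges in law to an exponential variable $Y$ with mean $\sigma^2/2$, see [2]. For the lazy simple walk, Lalley and Zheng [11] proved that if $d\ge3$, there are constants $\kappa_j$ with sum $\kappa$ such that

$$\frac1n\big(Z_n,R_n,(R_n(j))_{j\ge1}\big)\Longrightarrow Y\cdot\big(1,\kappa,(\kappa_j)_{j\ge1}\big).\tag{1.1}$$

They also found that $R_n$ has order $n/\log n$ if $d=2$.

The second order in (1.1) was studied by Peköz, Röllin and Ross [14]. For $d\ge7$ and under higher moment assumptions, they showed that the variables $(R_n(j)-\kappa_jZ_n)/\sqrt n$ converge to a multivariate Laplace law, with a rate. The dimensions $d\le6$ were left open, and $d\ge7$ is still the range quoted in the recent work of Bai, Chen and Lin [3]. That work gives, for $d=2$, the probability that a site is occupied and limit laws for the number of particles at one site.

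Our approach comes from the penalization of Galton-Watson processes by Abraham and Debs [1]. Let $H_j(x)=\binom xj$ be the $j$-th Hilbert polynomial. They expand the conditional expectation of the weight $H_j(Z_n)s^{Z_n-j}$ according to the number of ancestral lines, or spines, that contribute. Either the one-spine term dominates and a classical martingale appears, or terms with several spines survive and give new martingales. Now $R_n(j)$ is the sum over $x$ of the weight $H_j(\eta_n(x))s^{\eta_n(x)-j}$ at $s=0$, so the same expansion applies. Its one-spine term accounts for (1.1). We subtract that term and study the remaining martingale, which is driven by the two-spine term.

Let $F:\mathbb N\to\mathbb R$ be bounded with $F(0)=0$. We set

$$A_n=\sum_xF(\eta_n(x)),\qquad\text{and, for }d\ge3,\quad\kappa_F=\sum_{j\ge1}\kappa_jF(j).$$

Let $\mathcal G$ be a standard Gaussian variable independent of $Y$, and assume that

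$$\mathbb E\big[\xi^{2+2/d}\big]<\infty.\tag{1.2}$$

We prove the following limits under $\mathbb P^*_n$, see Theorems 4.1, 5.1 and 6.1.

- *Dimension $d\ge4$.* For a positive definite quadratic form $\mathcal V$,
$$\frac{A_n-\kappa_FZ_n}{\sqrt n}\Longrightarrow\sqrt{\mathcal V(F)Y}\,\mathcal G.$$

- *Dimension $d=3$.* The same limit holds with $\sqrt{n\log n}$ in place of $\sqrt n$, and $\mathcal V$ is explicit and has rank one. For $A_n=R_n$,
$$\mathcal V=\frac{(4\pi+6\sqrt3-15)\,\sigma^6\kappa^4}{192\,\pi^3\det\Sigma}.$$

- *Dimension $d=2$.* With $\alpha=\sigma^2/(8\pi\sqrt{\det\Sigma})$,
$$\frac{(\alpha\log n)^2}{n}\big(R_n-\mathbb E[R_n]Z_n\big)\Longrightarrow-\Gamma,$$
where $\Gamma$ is the terminal value of a quadratic martingale of super-Brownian motion.

For $d\ge3$, no smaller exponent suffices in (1.2), see Proposition 7.1. We make no such claim for $d=2$, and we do not give rates of convergence.

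These regimes parallel those found for the range of a random walk by Jain and Orey [8], Jain and Pruitt [9] and Le Gall [12]. The comparison with independent subtrees in Section 4 is taken from [11, 14]. Controlling martingale increments by the effect of adding one point is a standard method in geometric probability, see [10, 15].

Section 2 fixes the notation and describes the population around a marked particle. Section 3 introduces the martingale. Sections 4, 5 and 6 treat the three regimes, and Section 7 deals with heavier tails. A moment computation for $d=3$ is left to the appendix.

## 2. Notations

### 2.1. Branching random walks

Let $q$ be the law of $\xi$ and $f$ its generating function. Condition (1.2) is assumed everywhere except in Sections 3.1 and 7.

Each particle $v$ has a position $S_v$. It carries an independent copy $\xi_v$ of $\xi$ and an infinite i.i.d. sequence of steps, the first $\xi_v$ of which are used by its children. We write $\mathbb G_n$ for generation $n$ and $\mathscr F_n$ for the $\sigma$-field of the genealogy and positions up to that generation. A configuration $\nu$ is a sum of Dirac masses. Its mass is $|\nu|$, and $\langle\nu,K\rangle=\sum_x\nu(x)K(x)$. Constants $C$ may change from line to line.

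Let $p$ be the step law, $\rho_0$ the largest length of a step, $p_t=p^{*t}$, and $g_t$ the centered Gaussian density with covariance $t\Sigma$. The local limit theorem [17] gives

$$\|p_t-g_t\|_\infty=o(t^{-d/2}),\qquad\|p_t\|_\infty\le Ct^{-d/2}.\tag{2.1}$$

In particular, $\|p_{t-r}(\cdot-y)-p_t\|_1\to0$ for fixed $r$ and $y$. We shall use the even functions

$$u_{t,j}(x)=\mathbb P(\eta_t(x)=j),\qquad u_t(x)=\mathbb P(\eta_t(x)\ge1)\le p_t(x).$$

Kolmogorov's estimate $n\mathbb P(Z_n>0)\to2/\sigma^2$ implies that, for every random variable $U$,

$$\mathbb E_n^*[U^2]\le Cn\,\mathbb E[U^2].\tag{2.2}$$

If $m=o(n)$, it also implies that the total variation distance between $\mathbb P_n^*$ and $\mathbb P_{n-m}^*$ tends to 0. Moreover $\mathbb E[(Z_n-Z_{n-m})^2]=\sigma^2m$. So in limits in law we may replace $\mathbb P_n^*$ and $Z_n/n$ by $\mathbb P^*_{n-m}$ and $Z_{n-m}/n$.

### 2.2. The population seen from a spine

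Let $\widehat{\mathbb P}_k$ be the law of a BRW with a marked particle $w\in\mathbb G_k$, defined by

$$\widehat{\mathbb E}_k[\Phi(w)]=\mathbb E\Big[\sum_{v\in\mathbb G_k}\Phi(v)\Big].$$

Under this law we write $\xi=\xi_w$, we let $z_i$ be $S_w$ plus the $i$-th step carried by $w$, and we set $\nu^-=\eta_{k+1}-\sum_{i\le\xi}\delta_{z_i}$. The variable $\xi$ has law $q$ and is independent of $(\mathscr F_k,w,\nu^-,(z_i)_{i\ge1})$.

The spinal decomposition [13] describes $\nu^-$. Let $W$ be a random walk with step law $p$, started at 0. Independently, let $(L_j)_{j\ge2}$ be i.i.d. with $\mathbb P(L_j=l)=(l+1)q_{l+1}$, so that $\mathbb E[L_j]=\sigma^2$ and $\mathbb E[L_j^{1+2/d}]<\infty$. Given $W$, build independent configurations $\mathcal B_{j,i}$ as follows: one particle makes a step from $W_j$, and then starts a BRW that runs for $j-1$ generations. We set

$$\mathcal E_r=\sum_{j=2}^r\sum_{i=1}^{L_j}\mathcal B_{j,i},\qquad1\le r\le\infty.$$

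Then, for each $i$, the configuration $\nu^-(z_i+\cdot)$ is distributed as $\mathcal E_{k+1}$. Level $j$ of the sum consists of the particles whose last common ancestor with $w$ lies in generation $k+1-j$.

The same decomposition gives, for $1\le j\le k$,

$$\widehat{\mathbb E}_k\big[\#\{v\in\mathbb G_k:\ S_v=S_w+x,\ v\text{ and }w\text{ have their last common ancestor in }\mathbb G_{k-j}\}\big]=\sigma^2p_{2j}(x).\tag{2.3}$$

For $K\ge0$ and $1\le s\le r$, we have

$$\mathbb E\langle\mathcal E_r-\mathcal E_s,K\rangle=\sigma^2\sum_{s<j\le r}\langle p_{2j},K\rangle.\tag{2.4}$$

Set $T_j=\langle\mathcal B_{j,1},K\rangle$. Sorting pairs of particles by their last common ancestor gives

$$\begin{aligned}\mathbb E[T_j\mid W]&=p_j*K(W_j),\\ \mathbb E[T_j^2\mid W]&=p_j*K^2(W_j)+\sigma^2\sum_{l=1}^{j-1}p_{j-l}*(p_l*K)^2(W_j).\end{aligned}\tag{2.5}$$

For $d\ge3$ the variance of $L_j$ may be infinite, so we truncate. Given $t\ge1$, set $e_j=(t+j)^{-d/2}$. Let $L_j'=L_j\mathbf 1_{\{L_j\le1/e_j\}}$ if $d\ge3$, and $L'_j=L_j$ if $d=2$. Define $\mathcal E'_r$ as $\mathcal E_r$, with $L_j'$ in place of $L_j$.

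**Lemma 2.1.** *We have $\mathbb P(\exists j,\ L_j'\ne L_j)\le Ct^{-d/2}$. If $K\ge0$, $\|K\|_1\le1$ and $\|K\|_\infty\le C_0t^{-d/2}$, then for $1\le s\le r\le\infty$, with $C$ depending on $C_0$,*

$$\mathbb E\big[\langle\mathcal E_r'-\mathcal E_s',K\rangle^2\big]\le C\Big(\sum_{s<j\le r}e_j\Big)\Big(\sum_{l=0}^re_l\Big)+Ct^{-d/2}.$$

*Proof.* Both $\mathbb P(L_j'\ne L_j)$ and $e_j^2\,\mathbb E[L_j'^2]$ are at most $Ce_j^{1+2/d}$, and $\sum_je_j^{1+2/d}\le Ct^{-d/2}$. This gives the first claim.

We have $\|p_l*K\|_\infty\le Ce_l$ for all $l\ge0$. Hence (2.5) gives $\mathbb E[T_j\mid W]\le Ce_j$ and $\mathbb E[T_j^2\mid W]\le Ce_j\sum_{l<j}e_l$. The levels are independent given $W$, so the second moment is at most

$$C\Big(\sum_{s<j\le r}e_j\Big)^2+C\sum_{s<j\le r}\Big(e_j\sum_{l<j}e_l+e_j^2\,\mathbb E[L_j'^2]\Big).\qquad\square$$

## 3. The martingale associated with an occupation statistic

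By linearity, we assume from now on that $|F|\le1$. We set $a_t=\mathbb E[A_t]$.

### 3.1. Expansion of the conditional expectation

Let $\Psi_t(\nu)$ be the mean of $A_t$ for a BRW started from $\nu=\sum_{l=1}^N\delta_{y_l}$. By the branching property, $\mathbb E[A_n\mid\mathscr F_k]=\Psi_{n-k}(\eta_k)$. Decomposing according to the set $I$ of initial particles with descendants at $x$, we get

$$\Psi_t(\nu)=\sum_x\sum_{I\ne\emptyset}\ \prod_{l\notin I}\big(1-u_t(x-y_l)\big)\sum_{(n_l)\in(\mathbb N^*)^I}F\Big(\sum_{l\in I}n_l\Big)\prod_{l\in I}u_{t,n_l}(x-y_l).\tag{3.1}$$

For $F=\mathbf 1_{\{j\}}$, this is the spatial form of [1, Lemma 3.1] at $s=0$, and $|I|$ is the number of spines.

To cut the expansion, we use an elementary bound. Let $X_1,\dots,X_N$ be independent and $\mathbb N$-valued, and let $\varphi$ be bounded with $\varphi(0)=0$. If exactly $i\ge2$ of the $X_l$ are nonzero, then $|\varphi(\sum X_l)-\sum\varphi(X_l)|\le(i+1)\|\varphi\|_\infty\le3H_2(i)\|\varphi\|_\infty$. If $i\le1$ the difference vanishes. Hence

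$$\Big|\mathbb E\varphi\Big(\sum_lX_l\Big)-\sum_l\mathbb E\varphi(X_l)\Big|\le3\|\varphi\|_\infty\sum_{l<l'}\mathbb P(X_l\ge1)\,\mathbb P(X_{l'}\ge1).\tag{3.2}$$

We write $\nabla_z\Psi_t(\nu)=\Psi_t(\nu+\delta_z)-\Psi_t(\nu)$ and $\widetilde F(i,j)=F(i+j)-F(i)-F(j)$. The two-spine kernels are

$$B_t=\sum_{i,j\ge1}\widetilde F(i,j)\,u_{t,i}*u_{t,j},\qquad K_t=u_t*u_t.$$

They satisfy $|B_t|\le3K_t\le3p_{2t}$.

**Lemma 3.1.** *For every $t\ge0$, every $z$ and every finite configuration $\nu$,*

$$|\nabla_z\Psi_t(\nu)-a_t|\le3\min\big(1,K_t*\nu(z)\big),\tag{3.3}$$

$$|\nabla_z\Psi_t(\nu)-a_t-B_t*\nu(z)|\le5\sum_xp_t(x-z)\big(p_t*\nu(x)\big)^2.\tag{3.4}$$

*Proof.* Let $X(x)$ and $X_l(x)$ count the descendants at $x$, after $t$ generations, of the particles at $z$ and $y_l$. Then

$$\nabla_z\Psi_t(\nu)-a_t=\sum_x\mathbb E\,\widetilde F\Big(X(x),\sum_lX_l(x)\Big).$$

The function $\widetilde F$ is bounded by 3 and vanishes when one argument is 0. So the term indexed by $x$ is at most $3u_t(x-z)\min(1,u_t*\nu(x))$ in absolute value, which gives (3.3). For (3.4), condition on $X(x)=i\ge1$ and apply (3.2) to $\varphi=\widetilde F(i,\cdot)$. $\square$

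The next lemma recovers the constants of (1.1) in the form that we need.

**Lemma 3.2.** *Let $d\ge3$. There exist $\kappa_j\ge0$, with $\kappa=\sum_j\kappa_j\in(0,1]$, such that*

$$\sum_{j\ge1}\|u_{t,j}-\kappa_jp_t\|_1\to0\qquad\text{and}\qquad|a_t-\kappa_F|\le Ct^{1-d/2}.$$

*Proof.* Condition on the number of children of the root, and apply (3.2) to their subtrees with $\varphi(j)=\pm1$ for $j\ge1$. This gives

$$\sum_j|u_{t+1,j}(x)-p*u_{t,j}(x)|\le\tfrac32\sigma^2p_{t+1}(x)^2.$$

Therefore, for $t>r\ge1$,

$$\sum_j\|u_{t,j}-p_{t-r}*u_{r,j}\|_1\le C\sum_{s>r}p_{2s}(0)\le Cr^{1-d/2}.$$

So $(\|u_{t,j}\|_1)_{j\ge1}$ converges in $\ell^1$, at rate $t^{1-d/2}$, to a limit $(\kappa_j)$. This proves the second claim. The first follows by letting $t\to\infty$ and then $r\to\infty$. Finally, by the Cauchy-Schwarz inequality,

$$1\le\mathbb E[R_t]\;\mathbb E\Big[\sum_x\eta_t(x)^2\Big]=\mathbb E[R_t]\Big(1+\sigma^2\sum_{l=1}^tp_{2l}(0)\Big),$$

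so $\kappa>0$. $\square$

### 3.2. A bound on the increments

Fix $n$. Let $\bar a=\kappa_F$ if $d\ge3$ and $\bar a=a_n$ if $d=2$, and set

$$D_n=A_n-\bar aZ_n,\qquad M_k=\mathbb E[D_n\mid\mathscr F_k]=\Psi_{n-k}(\eta_k)-\bar aZ_k.$$

We index the increments by the remaining time: $\Delta_t=M_{k+1}-M_k$, where $t=n-k-1$.

Given $\mathscr F_k$, the broods of the particles of $\mathbb G_k$ are independent. If $U$ is a square-integrable function of these broods and of $\mathscr F_k$, let $\partial_vU$ be $U$ minus its value when the brood of $v$ is emptied. The Efron-Stein inequality [6, Theorem 3.1] gives

$$\mathbb E\big[\operatorname{Var}(U\mid\mathscr F_k)\big]\le\mathbb E\Big[\sum_{v\in\mathbb G_k}(\partial_vU)^2\Big]=\widehat{\mathbb E}_k\big[(\partial_wU)^2\big].\tag{3.5}$$

Adding the children of $w$ one at a time, we get

$$\partial_wM_{k+1}=\sum_{i=1}^\xi\gamma_i,\qquad\gamma_i=\nabla_{z_i}\Psi_t(\nu^-+\delta_{z_1}+\dots+\delta_{z_{i-1}})-\bar a.\tag{3.6}$$

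The sequence $(\gamma_i)$ is independent of $\xi$. By (3.3), we have $|\gamma_i|\le5$ and

$$|\gamma_i|\le|a_t-\bar a|+3\min\big(1,K_t*\nu^-(z_i)\big)+3\min\big(1,i\|K_t\|_\infty\big).\tag{3.7}$$

**Lemma 3.3.** *We have $\mathbb E[\Delta_t^2]\le\widehat{\mathbb E}_k[(\partial_wM_{k+1})^2]\le C$. The middle term is also at most*

$$C\Big((a_t-\bar a)^2+\mathbb E\big[\min(1,\langle\mathcal E_{k+1},K_t\rangle)^2\big]+\mathbb E\big[\xi^2\min(1,\xi\|K_t\|_\infty)^2\big]\Big).\tag{3.8}$$

*For $d\ge3$, it is bounded by a number $\varrho_t$ that does not depend on $n$, with $\sum_t\varrho_t<\infty$ if $d\ge4$ and $\varrho_t=O(1/t)$ if $d=3$.*

*Proof.* The first two claims follow from (3.5)–(3.7) and $(\sum_{i\le\xi}\gamma_i)^2\le\xi\sum_{i\le\xi}\gamma_i^2$.

Let $d\ge3$ and $t\ge1$. By Lemmas 3.2 and 2.1, the first two terms of (3.8) are at most $C(t^{2-d}+t^{-d/2})$. The third is at most $C\chi_t$, where $\chi_t=\mathbb E[\xi^2\min(1,\xi t^{-d/2})^2]$. Since $\sum_t\min(1,\xi t^{-d/2})^2\le C\xi^{2/d}$ and $\chi_t$ is nonincreasing, (1.2) gives

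$$\sum_t\chi_t<\infty,\qquad\chi_t=o(1/t).\tag{3.9}$$

The last claim follows. $\square$

## 4. The standard limit in dimension $d\ge4$

**Theorem 4.1.** *Let $d\ge4$. The limit $\mathcal V(F)=\lim_n\operatorname{Var}(A_n-\kappa_FZ_n)$ exists, is finite, and is positive unless $F=0$. Under $\mathbb P_n^*$,*

$$\Big(\frac{Z_n}n,\frac{A_n-\kappa_FZ_n}{\sqrt n}\Big)\Longrightarrow\big(Y,\sqrt{\mathcal V(F)Y}\,\mathcal G\big).$$

*Proof.* For $v\in\mathbb G_{n-m}$, let $D_m^{(v)}$ be the variable $D_m$ computed on the descendants of $v$ alone. Set

$$\widetilde D_{n,m}=\sum_{v\in\mathbb G_{n-m}}\big(D_m^{(v)}-\mathbb E[D_m]\big).$$

We first show that

$$\lim_{m\to\infty}\limsup_{n\to\infty}\mathbb E\big[(D_n-\widetilde D_{n,m})^2\big]=0.\tag{4.1}$$

Let $\widetilde M_k=\mathbb E[\widetilde D_{n,m}\mid\mathscr F_k]$, which vanishes for $k\le n-m$, and let $\widetilde\Delta_t$ be its increments. By orthogonality,

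$$\mathbb E\big[(D_n-\widetilde D_{n,m})^2\big]\le(a_n-\kappa_F)^2+\sum_{t\ge m}\varrho_t+\sum_{t<m}\mathbb E\big[(\Delta_t-\widetilde\Delta_t)^2\big].$$

Let $t<m$. Then $\partial_w\widetilde M_{k+1}$ is given by (3.6), with $\nu^-$ restricted to the descendants of the ancestor of $w$ in $\mathbb G_{n-m}$. This amounts to replacing $\mathcal E_{k+1}$ by $\mathcal E_{m-t}$. Applying (3.5) to $M_{k+1}-\widetilde M_{k+1}$ gives $\mathbb E[(\Delta_t-\widetilde\Delta_t)^2]\le4\varrho_t$.

Moreover, $\partial_wM_{k+1}$ and $\partial_w\widetilde M_{k+1}$ are bounded by $5\xi$. They coincide unless one of the removed particles is within distance $(2t+2)\rho_0$ of $z_1$, an event independent of $\xi$. By (2.4), we get

$$\mathbb E\big[(\Delta_t-\widetilde\Delta_t)^2\big]\le C(t+1)^d(m-t)^{1-d/2}.$$

Both bounds are uniform in $n$, and (4.1) follows by dominated convergence.

Since $\mathbb E[\widetilde D_{n,m}^2]=\operatorname{Var}(D_m)$ and $\mathbb E[D_n]\to0$, (4.1) shows that $\operatorname{Var}(D_n)$ has a finite limit. For fixed $m$, the terms of $\widetilde D_{n,m}$ are i.i.d. and independent of $\mathscr F_{n-m}$. So the central limit theorem gives, under $\mathbb P^*_{n-m}$,

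$$\Big(\frac{Z_{n-m}}n,\frac{\widetilde D_{n,m}}{\sqrt n}\Big)\Longrightarrow\big(Y,\sqrt{\operatorname{Var}(D_m)Y}\,\mathcal G\big).$$

The stated convergence follows from (2.2), (4.1) and the approximation theorem [5, Theorem 3.2].

It remains to prove positivity. Fix $m\ge2$. Call $v\in\mathbb G_{n-m}$ *isolated* if it has children while all other particles of $\mathbb G_{n-m}$ within distance $2m\rho_0$ have none. Condition on $\mathscr F_{n-m}$ and on which particles of $\mathbb G_{n-m}$ have children. Each isolated particle then contributes an independent term $D_m^{(v)}$ to $D_n$, so

$$\operatorname{Var}(D_n)\ge(1-q_0)\,\widehat{\mathbb E}_{n-m}\big[q_0^N\big]\operatorname{Var}(D_m\mid Z_1\ge1),$$

where $N$ counts the other particles of $\mathbb G_{n-m}$ within distance $2m\rho_0$ of $w$. By (2.3), the mean of $N$ is bounded in $n$. As $q_0>0$, Jensen's inequality bounds the factor in front away from 0.

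Suppose that $\mathcal V(F)=0$. Then $D_m$ is constant on $\{Z_1\ge1\}$ for every $m\ge2$, and the constant is 0 because extinction at time 2 is possible. Choose $\mathfrak b\ge2$ with $q_{\mathfrak b}>0$. With positive probability, generation $m-1$ sits on one site and has $\mathfrak b^m$ children, and these can be distributed in any way over three sites. With $\varphi(i)=F(i)-\kappa_Fi$, we get for $i+j\le\mathfrak b^m$

$$\varphi(i)+\varphi(j)+\varphi(\mathfrak b^m-i-j)=0=\varphi(i+j)+\varphi(\mathfrak b^m-i-j).$$

So $F$ is additive. Being bounded, it is zero. $\square$

**Remark 4.2.** The variable $D_n$ is linear in $F$. The Cramér-Wold device therefore gives the joint convergence of $(R_n(j)-\kappa_jZ_n)/\sqrt n$, $1\le j\le r$, to a non-degenerate multivariate Laplace law.

## 5. A logarithmic correction in dimension 3

In this section $d=3$. We set

$$\lambda=g_1(0)=\frac{1}{(2\pi)^{3/2}\sqrt{\det\Sigma}},\qquad\theta=\frac{\sigma^2\lambda}{\sqrt2},\qquad b=b_F=\sum_{i,j\ge1}\kappa_i\kappa_j\widetilde F(i,j).$$

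**Theorem 5.1.** *Under $\mathbb P_n^*$,*

$$\Big(\frac{Z_n}n,\frac{A_n-\kappa_FZ_n}{\sqrt{n\log n}}\Big)\Longrightarrow\big(Y,\sqrt{\mathcal V(F)Y}\,\mathcal G\big),\qquad\mathcal V(F)=\frac{(4\pi+6\sqrt3-15)\,\sigma^6}{192\,\pi^3\det\Sigma}\,b_F^2.$$

*Proof.* Let $h,t\ge1$ be integers and $k\ge ht$. For $v\in\mathbb G_k$, let $\mathcal C_v$ be the set of the other particles of $\mathbb G_k$ that have the same ancestor as $v$ in $\mathbb G_{k-ht}$. Define

$$c_v=\frac b{\sqrt t}\bigg(\min\Big(h,\sqrt t\sum_{v'\in\mathcal C_v}p_{2t}(S_{v'}-S_v)\Big)-\frac\theta2\bigg).$$

The number $\beta_t=t\,\widehat{\mathbb E}_k[c_w^2]$ does not depend on $k$. We use the following lemma, which is proved at the end of the section.

**Lemma 5.2.** *One can choose $h=h_t\le1+(\log t)^{1/6}$ so that, as $t\to\infty$, we have $\sigma^2\beta_t\to\mathcal V(F)$ and, uniformly in $k\ge h_tt$,*

$$t\,\mathbb E\Big[\Big(\Delta_t-\sum_{v\in\mathbb G_k}(\xi_v-1)c_v\Big)^2\Big]\to0.$$

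Let $m=\lfloor n/\log n\rfloor$. For large $n$ and $1\le t<m$, the index $k=n-t-1$ satisfies $k\ge h_tt$, and we set

$$\widetilde D_n=\sum_{t=1}^{m-1}\ \sum_{v\in\mathbb G_{n-t-1}}(\xi_v-1)c_v.$$

By orthogonality and Lemmas 3.3 and 5.2,

$$\mathbb E\big[(D_n-\widetilde D_n)^2\big]\le C+\sum_{1\le t<m}o(1/t)+\sum_{m\le t<n}\frac Ct=o(\log n).$$

By (2.2), it suffices to study $\widetilde D_n$ under $\mathbb P^*_{n-m}$. We may assume that $b\ne0$.

Let $Q_t=t\sum_{v\in\mathbb G_k}c_v^2$. Grouping the particles by their ancestor in $\mathbb G_{k-h_tt}$ writes $Q_t$ as a sum of $Z_{k-h_tt}$ i.i.d. terms with mean $\beta_t$. Each term is at most $Ch_t^2$ times a copy of $Z_{h_tt}$. Hence $\mathbb E[(Q_t-\beta_tZ_{k-h_tt})^2]\le Ch_t^5t$. We also have $\mathbb E[(Z_{k-h_tt}-Z_{n-m})^2]\le Ch_tm$. By (2.2), uniformly in $t<m$,

$$\mathbb E^*_{n-m}\big[(Q_t-\beta_tZ_{n-m})^2\big]\le Cn^2(\log n)^{-1/6}.$$

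Fix a compact interval $I\subset(0,\infty)$ of positive length, and condition on $Z_{n-m}/n\in I$. The last bound gives

$$\frac{\sigma^2}{Z_{n-m}\log n}\sum_{t=1}^{m-1}\frac{Q_t}t\longrightarrow\mathcal V(F)\quad\text{in }L^2.\tag{5.1}$$

Now reveal the broods one at a time, generation after generation. The variables $(\xi_v-1)c_v/\sqrt{Z_{n-m}\log n}$ are martingale differences, and the left side of (5.1) is the sum of their conditional variances. Lindeberg's condition holds by (5.1), because the $c_v$ are uniformly bounded and $\mathbb E[\xi^2]<\infty$. The martingale central limit theorem [4, Theorem 35.12] yields

$$\widetilde D_n/\sqrt{Z_{n-m}\log n}\Longrightarrow\sqrt{\mathcal V(F)}\,\mathcal G.$$

This limit does not depend on $I$, which gives the joint convergence. $\square$

**Remark 5.3.** For $R_n$ we have $b=-\kappa^2\ne0$. For $R_n(j)$ we have $b=\sum_{i=1}^{j-1}\kappa_i\kappa_{j-i}-2\kappa\kappa_j$. Since $b_F$ is linear in $F$, all these statistics fluctuate as multiples of a single Laplace variable, in contrast with Remark 4.2.

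*Proof of Lemma 5.2.* By Lemma 3.2 and (2.1),

$$\|B_t-bp_{2t}\|_\infty=o(t^{-3/2}),\qquad\|B_t-bp_{2t}\|_1\le6.\tag{5.2}$$

We first estimate $a_t$. In $a_{t+1}=\mathbb E[\Psi_t(\eta_1)]$, add the children of the root one at a time. By Lemma 3.1, the two-spine approximation makes an error of at most $C\min(\xi t^{-3/2},\xi^2t^{-3})$ for each child. Dominated convergence gives

$$a_{t+1}-a_t=\frac{\sigma^2}2\langle p_2,B_t\rangle+o(t^{-3/2})=\frac{\sigma^2}2b\lambda(2t)^{-3/2}+o(t^{-3/2}).$$

Summing, we obtain

$$\sqrt t\,(a_t-\kappa_F)\to-b\theta/2.\tag{5.3}$$

Next, set $\Theta_{t,r}=\langle\mathcal E_r,p_{2t}\rangle$ and

$$\Xi_t=\sqrt t\min(1,\Theta_{t,\infty}),\qquad\Xi_t^h=\min\big(h,\sqrt t\,\Theta_{t,ht+1}\big).$$

By Lemma 8.1, the family $(\Xi_t^2)$ is uniformly integrable and

$$\sigma^2b^2\,\mathbb E\big[(\Xi_t-\theta/2)^2\big]\to\sigma^2b^2\theta^2\Big(\frac\pi3+\frac{\sqrt3}2-\frac54\Big)=\mathcal V(F).\tag{5.4}$$

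For $t\ge h^2$ and $k\ge ht$, we have $\Xi_t^h\le\sqrt t\min(1,\Theta_{t,k+1})\le\Xi_t$. By (2.4) and Markov's inequality, $\mathbb P(\Xi_t-\Xi_t^h>\varepsilon)\le C/h+C/(\varepsilon\sqrt h)$. Uniform integrability then gives

$$\lim_{h\to\infty}\limsup_{t\to\infty}\mathbb E\big[(\Xi_t-\Xi_t^h)^2\big]=0.\tag{5.5}$$

We now fix $i$ and $h$ and compare $\gamma_i$ with $c_w$. We identify $\nu^-(z_i+\cdot)$ with $\mathcal E_{k+1}$. All limits are for $t\to\infty$ and are uniform in $k\ge ht$.

Apply (3.4) to $\gamma_i$. There are three error terms.

- The points $z_1,\dots,z_{i-1}$ contribute $O(t^{-3/2})$ to $B_t*\nu$ and to $p_t*\nu$.
- Once $\mathcal E_{k+1}$ is replaced by $\mathcal E'_{k+1}$, the right side of (3.4) has mean $O(1/t)$, by Lemma 2.1 with $K=p_t(x-\cdot)$. This replacement changes nothing with probability tending to 1.
- By (2.4) and (5.2), $\mathbb E\langle\mathcal E_\infty,|B_t-bp_{2t}|\rangle\le C\sum_j\min(o(t^{-3/2}),j^{-3/2})=o(t^{-1/2})$.

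Together with (5.3) and $\mathbb P(\Theta_{t,\infty}>1)\to0$, this shows that

$$\sqrt t\,\gamma_i-b\big(\sqrt t\min(1,\Theta_{t,k+1})-\theta/2\big)\to0\tag{5.6}$$

in probability. By (3.7), $\sqrt t|\gamma_i|\le C_i(1+\Xi_t)$, so (5.6) also holds in $L^2$.

The children of the particles of $\mathcal C_w$ form $\mathcal E_{ht+1}$, and $\widehat{\mathbb E}_k|\mathcal C_w|=\sigma^2ht$ by (2.3). Steps are bounded, so (2.1) gives

$$\widehat{\mathbb E}_k\Big|\Theta_{t,ht+1}-\sum_{v\in\mathcal C_w}\xi_v\,p_{2t}(S_v-S_w)\Big|=o(t^{-1/2}).$$

Replacing each $\xi_v$ by 1 makes an error with second moment $O(t^{-2})$. By bounded convergence,

$$\sqrt t\,c_w-b(\Xi_t^h-\theta/2)\to0\quad\text{in }L^2.\tag{5.7}$$

By (5.4)–(5.7), there are numbers $\varepsilon_h$, not depending on $i$ and tending to 0 as $h\to\infty$, such that

$$\limsup_t\ \sup_{k\ge ht}\ t\,\widehat{\mathbb E}_k\big[(\gamma_i-c_w)^2\big]\le\varepsilon_h,\qquad\limsup_t|\sigma^2\beta_t-\mathcal V(F)|\le\varepsilon_h.$$

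Finally, apply (3.5) to $U=M_{k+1}-\sum_v\xi_vc_v$. The quantity in the lemma is at most

$$t\,\widehat{\mathbb E}_k\Big[\Big(\sum_{i\le\xi}(\gamma_i-c_w)\Big)^2\Big].$$

The event $\{\xi\le N\}$ contributes at most $\mathbb E[\xi^2]\varepsilon_h+o(1)$. By (3.7) and (3.9), its complement contributes at most $C_h\mathbb E[\xi^2;\xi>N]+o(1)$. Letting $N\to\infty$ bounds the upper limit by $\mathbb E[\xi^2]\varepsilon_h$. It remains to let $h=h_t$ tend to infinity slowly enough. $\square$

## 6. A new limit in dimension 2

In this section $d=2$ and $F=\mathbf 1_{\{j\ge1\}}$, so that $A_n=R_n$ and $a_t=\|u_t\|_1$. Note that $\alpha=\frac{\sigma^2}2g_2(0)$.

Let $\mathbf N$ be the canonical measure of super-Brownian motion $(X_s)_{s>0}$ started at 0, with spatial covariance $\Sigma$ and branching mechanism $u\mapsto\sigma^2u^2/2$. It satisfies $\mathbf N(X_s\ne0)=2/(\sigma^2s)$. Set

$$X_s^n=\frac1n\sum_{v\in\mathbb G_{\lfloor ns\rfloor}}\delta_{S_v/\sqrt n}.$$

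We use the classical invariance principle (see [16, Section II.7] and [7]) in the following form. For $0<s\le s'$, we have the weak convergence of finite measures

$$n\,\mathbb P\big((X_s^n,X_{s'}^n)\in\cdot\,,\ X_{s'}^n\ne0\big)\longrightarrow\mathbf N\big((X_s,X_{s'})\in\cdot\,,\ X_{s'}\ne0\big).\tag{6.1}$$

For $0<\varepsilon\le1/2$, define

$$\Gamma_\varepsilon=\frac12\iint g_{2\varepsilon}(y-z)\,X_{1-\varepsilon}(dy)X_{1-\varepsilon}(dz)-\alpha\log(1/\varepsilon)\,|X_{1-\varepsilon}|.$$

This is a spatial counterpart of the polynomial martingale of degree two in [1].

**Theorem 6.1.** *Under $\mathbf N(\,\cdot\mid X_1\ne0)$, the variable $\Gamma_\varepsilon$ converges a.s. and in $L^2$ as $\varepsilon\to0$. Its limit $\Gamma$ is not a deterministic multiple of $|X_1|$. Under $\mathbb P_n^*$,*

$$\Big(\frac{Z_n}n,\frac{(\alpha\log n)^2}n\big(R_n-\mathbb E[R_n]Z_n\big)\Big)\Longrightarrow\big(|X_1|,-\Gamma\big).$$

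*In particular, $(\alpha\log n)R_n/n\Longrightarrow Y$.*

*Proof.* We need the following estimates. They are close to [3, Theorem 1.1], and we give a short proof after the present one.

**Lemma 6.2.** *As $t\to\infty$,*

$$a_t\sim\frac1{\alpha\log t},\qquad a_t-a_{t+1}\sim\frac{\alpha a_t^2}t,\qquad\|u_t\|_\infty=O\Big(\frac{a_t}t\Big),\qquad\|u_t-a_tp_t\|_2=o\Big(\frac{a_t}{\sqrt t}\Big).$$

For $t<\sqrt n$ we use $\mathbb E[\Delta_t^2]\le C$. For $t\ge\sqrt n$ we use (3.8). In that range $a_t\le Ca_n$ and $a_t-a_n\le Ca_n^2\log(n/t)$. Lemma 2.1 applies to $K_t/a_t^2$, and the last term of (3.8) is at most $C\mathbb E[\xi^3]/t$. Thus

$$\mathbb E[\Delta_t^2]\le Ca_n^4\big(1+\log(n/t)\big)^2+C/t.$$

For $0\le\varepsilon\le1$, set $U_\varepsilon^n=-M_{\lfloor(1-\varepsilon)n\rfloor}/(na_n^2)$. Summing the previous bounds gives, for $\varepsilon>0$,

$$\limsup_n\ n\,\mathbb E\big[(U_0^n-U_\varepsilon^n)^2\big]\le C\varepsilon\big(1+\log(1/\varepsilon)\big)^2.\tag{6.2}$$

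Since $M_0=0$, the case $\varepsilon=1$ shows that $n\,\mathbb E[(U^n_\varepsilon)^2]\le C$ uniformly in $n$ and $\varepsilon$.

Fix $\varepsilon\in(0,1/2]$. Let $k=\lfloor(1-\varepsilon)n\rfloor$, $T=n-k$ and $\nu=\eta_k$. Formula (3.1) now reads

$$\Psi_T(\nu)=\sum_x\Big(1-\prod_l\big(1-u_T(x-y_l)\big)\Big).$$

By the Bonferroni inequalities,

$$M_k=(a_T-a_n)|\nu|-\tfrac12\|u_T*\nu\|_2^2+O\big(a_T\|u_T\|_\infty|\nu|+a_T\|u_T\|_\infty^2|\nu|^3\big).$$

Under $\mathbb P_k^*$, the ratio $|\nu|/n$ is tight. By Lemma 6.2, the error term is $o(na_n^2)$ in probability, and $a_T-a_n\sim\alpha a_n^2\log(1/\varepsilon)$. The same lemma gives, again in probability,

$$\|u_T*\nu\|_2^2=a_n^2\sum_{y,z}\nu(y)\nu(z)\,p_{2T}(y-z)+o(na_n^2).$$

By (2.1), $U_\varepsilon^n$ therefore differs by $o(1)$ in probability from $\Gamma_\varepsilon$ evaluated at $X^n_{1-\varepsilon}$. This functional is weakly continuous. So (6.1) gives $(Z_n/n,U_\varepsilon^n)\Rightarrow(|X_1|,\Gamma_\varepsilon)$ under $\mathbb P_n^*$. Taking $s=s'=1-\varepsilon$ in (6.1) and using Fatou's lemma, we also get $\mathbf N[\Gamma_\varepsilon^2]\le C$ uniformly in $\varepsilon$.

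Let $\varepsilon'<\varepsilon$. For super-Brownian motion started from a finite measure $\mu$, the second moment formula gives

$$\mathbb E_\mu\big[\|g_{\varepsilon'}*X_{\varepsilon-\varepsilon'}\|_2^2\big]=\|g_\varepsilon*\mu\|_2^2+\sigma^2|\mu|\int_{\varepsilon'}^\varepsilon g_{2s}(0)\,ds=\|g_\varepsilon*\mu\|_2^2+2\alpha|\mu|\log\frac\varepsilon{\varepsilon'}.$$

Hence $(\Gamma_{1-s})_{1/2\le s<1}$ is a continuous martingale under $\mathbf N(\,\cdot\mid X_{1/2}\ne0)$. It is bounded in $L^2$, so it converges a.s. and in $L^2$. The stated convergence in law now follows from (2.2), (6.2) and [5, Theorem 3.2].

Finally, the extinction time has no atom at 1, so $\Gamma=0$ on $\{X_1=0\}$. Suppose that $\Gamma$ is a deterministic multiple of $|X_1|$. Conditioning at time $1/2$ then gives $\|g_{1/2}*X_{1/2}\|_2^2=c|X_{1/2}|$ for a constant $c$, necessarily positive. The left side is at most $g_1(0)|X_{1/2}|^2$, and $|X_{1/2}|$ takes arbitrarily small positive values. This is a contradiction. $\square$

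*Proof of Lemma 6.2.* Conditioning on the first generation gives

$$u_{t+1}=p*u_t-\psi(p*u_t),\qquad\psi(x)=f(1-x)-1+x.$$

Here $0\le\psi(x)\le\sigma^2x^2/2$ on $[0,1]$, and $\psi(x)\sim\sigma^2x^2/2$ at 0. In particular $u_t\le p_{t-s}*u_s$ for $s\le t$. It follows that

$$\|u_t\|_\infty\le Ca_{\lfloor t/2\rfloor}/t,\qquad0\le a_t-a_{t+1}\le Ca_ta_{\lfloor t/2\rfloor}/t.$$

So $(a_t)$ is slowly varying: this is clear if its limit is positive, and it follows from the last inequality otherwise. This proves the third claim. By the recursion and Karamata's theorem, we also have

$$\sum_x|x|^2u_t(x)\le\operatorname{tr}(\Sigma)\sum_{s<t}a_s\le Cta_t.$$

Let $s=\lfloor\delta t\rfloor$ with $0<\delta<1/2$. The nonnegative function $p_{t-s}*u_s-u_t$ has mass $a_s-a_t=o(a_t)$ and supremum $O(a_t/t)$. Its $\ell^2$ norm is thus $o(a_t/\sqrt t)$. By (2.1),

$$\|p_{t-s}*u_s-a_sp_t\|_\infty\le\frac1t\sum_yu_s(y)\Big(\frac{C|y|}{\sqrt t}+C\delta+o(1)\Big)\le\big(C\sqrt\delta+o(1)\big)\frac{a_t}t,$$

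while the $\ell^1$ norm of this difference is at most $2a_s$. Letting $t\to\infty$ and then $\delta\to0$ gives the fourth claim. Consequently,

$$a_t-a_{t+1}\sim\frac{\sigma^2}2\|p*u_t\|_2^2\sim\frac{\sigma^2}2a_t^2\,p_{2t+2}(0)\sim\frac{\alpha a_t^2}t.$$

Thus $1/a_{t+1}-1/a_t\sim\alpha/t$, and the first claim follows by summation. $\square$

## 7. The heavy-tailed case

A brood of size $\ell$ born less than about $\ell^{2/d}$ generations before time $n$ has no time to spread out. It lowers $R_n-\kappa Z_n$ by an amount of order $\ell$. This is the source of the exponent in (1.2).

**Proposition 7.1.** *Let $d\ge3$, and suppose that $\mathbb P(\xi\ge\ell)\asymp\ell^{-\beta}$ with $2<\beta<2+2/d$. Set $\zeta=1/(\beta-2/d)$, so that $\zeta>1/2$. Then*

$$\liminf_{n\to\infty}\mathbb P_n^*\big(|R_n-\kappa Z_n|\ge\kappa n^\zeta/8\big)>0.$$

*In particular, the conclusions of Theorems 4.1 and 5.1 fail.*

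*Proof.* Write $D_n=R_n-\kappa Z_n$. Let $\ell=\lceil n^\zeta\rceil$, $\bar q=\mathbb P(\xi\ge\ell)$ and $t=\lfloor\delta\ell^{2/d}\rfloor$, where the constant $\delta>0$ is chosen below. Then $t=o(\ell)$, $\ell=o(n)$ and $nt\bar q\asymp1$.

We condition on $\mathscr F_{n-t}$ and work on $\{n\le Z_{n-t}\le2n\}$, whose probability has order $1/n$. Call a particle of generations $n-t,\dots,n-1$ *big* if it has at least $\ell$ children. Prune the BRW by making the big particles childless. For the pruned process, let $D'$ be the value of $D_n$, and let $\Lambda$ be the number of childless particles in these $t$ generations.

The pruned offspring law has mean $1-O(\ell^{1-\beta})=1-o(1/t)$ and bounded variance. In each of the $t$ generations, the number of childless particles thus has mean $(q_0+o(1))Z_{n-t}$ and variance $O(nt)$. So $\Lambda/(tZ_{n-t})\to q_0$ in probability.

Given the pruned process, each of these $\Lambda$ particles was big with probability $\bar q/(q_0+\bar q)$, independently. Hence there is $c>0$ such that, with probability tending to 1, the two following events both have conditional probability at least $c$.

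- None of them was big. Then $D_n=D'$.
- Exactly one was big. Then $D_n\le D'+R^*-\kappa Z^*$, where $Z^*$ counts its descendants in generation $n$ and $R^*$ counts the sites they occupy.

In the second case, condition on the number $N\ge\ell$ of children of the big particle. Chebyshev's inequality gives $\mathbb P(Z^*<N/2)\le4\sigma^2t/\ell\to0$. Counting separately the sites within distance $\rho\sqrt t$ of this particle and its descendants outside that ball, we get

$$\mathbb E[R^*]\le C\rho^d\delta^{d/2}\ell+CN/\rho^2\le\kappa N/16,$$

provided that $\rho$ is large and then $\delta$ is small. So $D_n\le D'-\kappa\ell/4$ with conditional probability at least $1/2$.

If $D'\ge\kappa\ell/8$ we use the first event, and otherwise the second. In both cases $|D_n|\ge\kappa\ell/8$ with conditional probability at least $c/2$. This event implies $Z_n>0$, and the result follows from Kolmogorov's estimate. $\square$

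## 8. Appendix: A technical lemma in dimension 3

**Lemma 8.1.** *Let $d=3$ and $\Xi_t=\sqrt t\min(1,\langle\mathcal E_\infty,p_{2t}\rangle)$. The family $(\Xi_t^2)_{t\ge1}$ is uniformly integrable, and*

$$\mathbb E[\Xi_t]\to\theta,\qquad\mathbb E[\Xi_t^2]\to\Big(\frac\pi3+\frac{\sqrt3-1}2\Big)\theta^2.$$

*Proof.* Let $\Theta'=\langle\mathcal E_\infty',p_{2t}\rangle$. We have $\Xi_t^2\le t\Theta'^2+t\mathbf 1_{\{\exists j,\ L_j'\ne L_j\}}$, and the last term has mean $O(t^{-1/2})$ by Lemma 2.1. Also $\Xi_t=\sqrt t\,\Theta'$ with probability tending to 1. It is therefore enough to prove the lemma for $\sqrt t\,\Theta'$.

We begin with uniform integrability. Fix an integer $h$ and let $r=ht$. By Lemma 2.1 and (2.1),

$$t\,\mathbb E\big[\langle\mathcal E_\infty'-\mathcal E_r',p_{2t}\rangle^2\big]\le Ch^{-1/2}+Ct^{-1/2},\qquad\sqrt t\,\langle\mathcal E_r',p_{2t}\rangle\le Ch\,\frac{|\mathcal E_r'|}r.$$

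So it suffices to show that $|\mathcal E_r'|^2/r^2$ is uniformly integrable for fixed $h$.

Adding an independent copy of $1+L_2$ to $|\mathcal E_r|$ gives the size-biased law of $Z_r$. By the theorems of Kolmogorov and Yaglom, $|\mathcal E_r'|/r$ thus converges in law to the size-biased version of $Y$, whose second moment is $3\sigma^4/2$. On the other hand, $\mathbb E[L_j'^2]\le C(t+j)^{1/2}$, so

$$\mathbb E\big[|\mathcal E_r'|^2\big]\le\sigma^4r^2+\sum_{j=2}^r\Big(\sigma^2\big(1+\sigma^2(j-1)\big)+\mathbb E[L_j'^2]\Big)=\Big(\frac32\sigma^4+o(1)\Big)r^2.$$

With Fatou's lemma, the second moments converge to that of the limit. This gives uniform integrability.

We turn to the moments. Since $\mathbb E[L_j']\to\sigma^2$ uniformly in $j$,

$$\mathbb E[\Theta']\sim\sigma^2\sum_{j\ge2}p_{2t+2j}(0)\sim\sigma^2\lambda(2t)^{-1/2}=\theta/\sqrt t.$$

Let $J(r_1,r_2,r_3)=\sum_xp_{r_1}(x)p_{r_2}(x)p_{r_3}(x)$, and expand $\mathbb E[\Theta'^2]$ with (2.5). Pairs of distinct configurations $\mathcal B_{j,i}$ at the same level contribute at most $C\sum_je_j^2\,\mathbb E[L_j'^2]=O(t^{-3/2})$. The terms $p_j*K^2$ contribute $O(t^{-2})$. Hence

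$$\begin{aligned}\mathbb E[\Theta'^2]=\big(\sigma^4+o(1)\big)\Big(&2\sum_{2\le l<j}J(l,\,2t+l,\,2t+2j-l)\\&+\sum_{1\le l<j}J(2j-l,\,2t+l,\,2t+l)\Big)+O(t^{-3/2}).\end{aligned}$$

As $J(r_1,r_2,r_3)\le p_{r_1+r_2}(0)\|p_{r_3}\|_\infty$, every summand is at most $C(t+l)^{-3/2}(t+j)^{-3/2}$. When the three arguments tend to infinity at comparable rates, (2.1) gives

$$J(r_1,r_2,r_3)\sim\lambda^2(r_1r_2+r_2r_3+r_3r_1)^{-3/2}.$$

Setting $l=2tx$ and $j=2ty$, dominated convergence yields $t\,\mathbb E[\Theta'^2]\to\theta^2(2I_1+I_2)$, where

$$I_1=\int_0^\infty\!\!\int_x^\infty\frac{dy\,dx}{\big((1+2x)(1+2y)-x^2\big)^{3/2}}=\int_0^\infty\frac{dx}{(1+2x)\sqrt{(1+2x)^2-x^2}}=\frac\pi6,$$

$$I_2=\int_0^\infty\!\!\int_x^\infty\frac{dy\,dx}{\big((1+x)(1+4y-x)\big)^{3/2}}=\frac12\int_0^\infty\frac{dx}{(1+x)^{3/2}(1+3x)^{1/2}}=\frac{\sqrt3-1}2.$$

The last equalities come from the substitutions $z=x/(1+2x)$ and $z=(1+3x)/(1+x)$ respectively. $\square$
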